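\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hphi}{\mathcal H^{\varphi}}
\newcommand{\DEL}{\mathsf{DEL}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Absolutely normal sets of uniqueness for general radices]{On absolutely normal sets of uniqueness\\ for general radices and gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Xie obtained pointwise absolutely normal Cantor-Moran measures on sets of uniqueness by repeating each prime radix a prescribed number of times. We show that no repetition is needed. The measure with digits $\{0,1\}$ is pointwise absolutely normal whenever the radices grow at most polynomially and either are distinct or have largest prime factor tending to infinity. For bounded radices we give a necessary and sufficient condition for normality in each base. The main tool is a bound for the number of powers that have a sparse expansion in an arbitrary mixed radix.

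We also show that, for every sequence of radices and every gauge $\varphi$ with $r/\varphi(r)\to0$, there is a Moran set of uniqueness whose absolutely normal points have infinite $\Hphi$-measure and whose natural measure satisfies the $\DEL$ criterion in every base. The three questions raised by Lai and Xie are answered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sets of uniqueness}
A set $E\subset[0,1]$ is a \textbf{set of uniqueness} if the zero series is the only trigonometric series that converges to $0$ everywhere off $E$. Otherwise it is a \textbf{set of multiplicity}. Subsets of sets of uniqueness are sets of uniqueness. A compact set of uniqueness is Lebesgue null, and it carries no \textbf{Rajchman measure}, that is, no probability measure $\nu$ whose Fourier transform
$$\widehat\nu(\xi)=\int e(-\xi x)\,d\nu(x),\qquad e(t)=e^{2\pi it},$$
vanishes at infinity. See \cite{KL,Salem,Zygmund} for these facts.

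\subsection{Pointwise absolute normality of a measure}
Let $b\ge2$ be an integer. A number $x$ is \textbf{$b$-normal} if $(b^kx)_{k\ge0}$ is equidistributed modulo one. We write $\A$ for the set of numbers that are $b$-normal for all $b$. A probability measure $\mu$ is \textbf{pointwise $b$-normal} if $\mu$-almost every point is $b$-normal, and \textbf{pointwise absolutely normal} if $\mu(\A)=1$. By the theorem of Davenport, Erd\H os and LeVeque \cite{DEL}, $\mu$ is pointwise $b$-normal if
\begin{equation}\label{del}
\sum_{N\ge1}\frac1{N^3}\sum_{0\le k,l<N}\bigl|\widehat\mu\bigl(h(b^k-b^l)\bigr)\bigr|<\infty\qquad\text{for all integers }h\ne0.
\end{equation}
We call \eqref{del} the $\DEL$ criterion in base $b$.

Following Lai and Xie \cite{LX}, a compact set of uniqueness $K$ is an \textbf{absolutely normal set of uniqueness} if $K\cap\A$ is dense in $K$ and has the same Hausdorff dimension as $K$. Their examples are of the following form. Take integers $M_n\ge2$, the \textbf{radices}, and nonempty digit sets $\D_n\subset\{0,\dots,M_n-1\}$. Put $P_0=1$ and $P_n=M_1\cdots M_n$. The \textbf{Moran set} is
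$$K=\Bigl\{\sum_{n\ge1}\frac{d_n}{P_n}:\ d_n\in\D_n\Bigr\}.$$
The \textbf{Cantor-Moran measure} $\mu$ is the law of $X=\sum d_n/P_n$, where the $d_n$ are independent and uniform on $\D_n$. Its support is $K$, and
$$\widehat\mu(\xi)=\prod_{n\ge1}\mathsf M_n(\xi/P_n),\qquad \mathsf M_n(t)=\frac1{\#\D_n}\sum_{d\in\D_n}e(-dt).$$

It is proved in \cite{LX} that $\mu$ satisfies \eqref{del} in every base if $\D_n=\{0,1\}$ and the radices are primes $7\le q_1<q_2<\cdots$, where $q_s=O(s^A)$ and $q_s$ is repeated $s^A$ times. Convolution then gives, for each gauge $\varphi$ with $r/\varphi(r)\to0$, an absolutely normal set of uniqueness with $\Hphi(K)>0$. (A \textbf{gauge} is a nondecreasing function with $\varphi(0)=\varphi(0+)=0$, and $\Hphi$ is its Hausdorff measure.) The stronger conclusion $\Hphi(K\cap\A)>0$ is reached there only under an extra growth condition on $\varphi(r)/r$. Three questions are left open in \cite[Section 7]{LX}.

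\smallskip\noindent\textbf{(Qu 1)} Which radices admit digit sets for which $K$ is a set of uniqueness that fully supports a pointwise absolutely normal measure?

\smallskip\noindent\textbf{(Qu 2)} Can a set of uniqueness have $\Hphi(K\cap\A)>0$ whenever $r/\varphi(r)\to0$?

\smallskip\noindent\textbf{(Qu 3)} Can an absolutely normal set of multiplicity that supports a pointwise absolutely normal measure have finite $\Hphi$-measure, for any given gauge?

\subsection{Main results and contributions}
Our first result removes the block structure from the construction in \cite{LX}.

\begin{thm}\label{poly}
Let $M_n=O(n^A)$ for some $A$. Suppose that the largest prime factor of $M_n$ tends to infinity, or that the $M_n$ are distinct. Let $\D_n=\{0,1\}$. Then $\mu*\nu$ is pointwise absolutely normal for every Borel probability measure $\nu$ on $\R$, and $K$ is an absolutely normal set of uniqueness.
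\end{thm}

For example, $\sum d_n/n!$ and $\sum d_n/(p_1\cdots p_n)$, with $p_n$ the $n$-th prime, are absolutely normal for almost every sequence of zeros and ones. Theorem~\ref{precise} below is a more precise version. It is not enough to assume that infinitely many primes divide the radices (Proposition~\ref{counter}). For bounded radices we have a complete classification.

\begin{thm}\label{bounded}
Let $\{M_n\}$ be bounded, and suppose that $0\in\D_n$ and $\#\D_n\ge2$ for all $n$. Then $\mu$ is pointwise $b$-normal if and only if, for every rational $\tau>0$, the set
$$\mathcal E_\tau=\{n:\ P_n\in\tau b^{\Z},\ \#\D_{n+1}<M_{n+1}\}$$
has density zero. If this fails, then $\mu$-almost no point is $b$-normal.
\end{thm}

Thus two primes can suffice. If $M_n\in\{3,5\}$ and the radix $3$ has an irrational frequency, then every $\mathcal E_\tau$ is finite in every base, so $\mu$ is pointwise absolutely normal.

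When the digit sets may be chosen, no assumption on the radices is needed.

\begin{thm}\label{gauge}
Let $\{M_n\}$ be any sequence of radices, and let $\varphi$ be a gauge with $r/\varphi(r)\to0$ as $r\to0$. There are digit sets such that $K$ is an absolutely normal set of uniqueness of dimension one, $\mu$ satisfies \eqref{del} in every base, and
$$\Hphi(K\cap\A\cap U)=\infty\qquad\text{for every open set $U$ that meets $K$.}$$
\end{thm}

The answer to (Qu 1) is therefore ``all of them'', and the answer to (Qu 2) is yes. The condition on $\varphi$ is necessary: if $\liminf_{r\to0}\varphi(r)/r<\infty$, then every compact Lebesgue null set is $\Hphi$-null. The next corollary answers (Qu 3) as well.

\begin{cor}\label{inside}
Let $\varphi$ be a gauge.
\begin{enumerate}
\item If $r/\varphi(r)\to0$, then $\A$ contains a compact set of uniqueness of infinite $\Hphi$-measure.
\item $\A$ contains a compact set of multiplicity of zero $\Hphi$-measure.
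\end{enumerate}
\end{cor}

Theorem~\ref{gauge} and Corollary~\ref{inside} have short proofs. Most of the work goes into Theorems~\ref{poly} and~\ref{bounded}.

\subsection{Self-similar measures and digits of powers}
For a constant radix and a constant digit set, normality in multiplicatively independent bases goes back to Cassels \cite{Cassels} and Schmidt \cite{Schmidt}. Host \cite{Host} and Hochman and Shmerkin \cite{HS} extended it by dynamical methods. Becher and Lew Deveali \cite{BL}, and then Becher, Bugeaud and Lew Deveali \cite{BBL}, treated very sparse digit positions in a fixed base. The arguments of \cite{Cassels,Schmidt,BL,BBL,LX} use the order of $b$ modulo high prime powers. Such powers need not divide $P_n$ in Theorem~\ref{poly}.

Stewart \cite{Stewart} proved that $b^k$ has $\gg\log k/\log\log k$ nonzero digits in any base $q$ multiplicatively independent of $b$. Allen, Chow and Yu \cite{ACY} applied his method to the Fourier transform of the Cantor measure. Recently Chow and Yu \cite{CY} followed strings of digits next to long runs of zeros under multiplication by $b$. They proved statement (2) below when $q$ is an odd prime not dividing $b$, and suggested that multiplicative independence should be enough. We also follow such strings, but we compare them by heights instead of multiplicative orders. This gives the following by-product.

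\begin{cor}\label{powers}
Let $b,q\ge2$ be multiplicatively independent integers.
\begin{enumerate}
\item There is $C$ such that, for $2\le R\le N$, at most $\exp(C\sqrt{\log N\log R})$ of the numbers $b^k$, $0\le k<N$, have at most $R$ nonzero digits in base $q$.
\item If $M_n=q$ and $\#\D_n\ge2$ for all $n$, then $\sum_k|\widehat\mu(hb^k)|^\sigma<\infty$ for all $\sigma>0$ and all integers $h\ne0$.
\end{enumerate}
\end{cor}

In particular, for each $\varepsilon>0$ there is $c>0$ such that all but $O(N^\varepsilon)$ of these powers have more than $N^c$ nonzero digits.

\subsection{Outline of the proof}
Let $\|t\|$ be the distance from $t$ to $\Z$, and put
$$F(\xi)=\sum_{m\ge1}\|\xi/P_m\|^2 .$$
We call a probability measure $\eta$ \textbf{dominated} if there is $\kappa>0$ with $|\widehat\eta(\xi)|\le e^{-\kappa F(\xi)}$ for all $\xi\in\Z$. This class contains the measures of Theorem~\ref{poly} and the weighted measures of \cite{LX}; see Section~\ref{prelim}. We also set
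$$\mathcal R_b(n)=\max_{\tau\in\mathbb Q_{>0}}\#\{1\le m\le n:\ P_m\in\tau b^{\Z}\}.$$

\begin{thm}\label{precise}
Let $b\ge2$ and $0<\delta<1$, and let $\eta$ be dominated.
\begin{enumerate}
\item Suppose that $M_n=O(n^A)$ for some $A$, and that every run of consecutive terms among $M_1,\dots,M_n$ which all divide powers of $b$ has length $O(n^{1-\delta})$. Then $\eta$ is pointwise $b$-normal.
\item There is $\gamma=\gamma(b,\delta)>0$ such that, if $M_n=O(n^\gamma)$ and $\mathcal R_b(n)=O(n^{1-\delta})$, then $\eta$ satisfies \eqref{del} in base $b$.
\end{enumerate}
\end{thm}

The proof has three steps.

\smallskip\noindent\underline{\it Step I: Sparse powers are rare.} A sparse expansion of $hb^k$ contains a block of digits that is isolated at most scales. Two isolated blocks force a multiplicative relation of small height between the corresponding numbers $b^k/P_m$. Iterating over the scales leaves few possibilities for $k$. The picture behind this is that of packings by homothetic triangles, as in Eggleston \cite{Egg}.

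\smallskip\noindent\underline{\it Step II: Porosity.} When $M_m$ is large, a nonzero digit may contribute little to $F(hb^k)$. It contributes a fixed amount to $F(hb^{k+i})$ for some $i\le\log_bM_m$. So the set of $k$ where $F$ is small has holes at many scales, and it has density zero.

\smallskip\noindent\underline{\it Step III: A high moment.} At the other exponents, many Fourier coefficients of the law of $b^kx$ are small. A moment estimate then replaces the $\DEL$ criterion.

\smallskip
Section~\ref{prelim} contains preliminaries. Step I is carried out in Section~\ref{digits}, and Steps II and III in Section~\ref{completion}. Theorem~\ref{bounded} and Corollary~\ref{powers} are proved in Section~\ref{sec-bounded}, and Theorem~\ref{gauge} and Corollary~\ref{inside} in Section~\ref{sec-gauge}. Section~\ref{discussion} gives counterexamples and open problems.

\section{Preliminaries}\label{prelim}

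\subsection{Classical tools}
Let $E\subset[0,1]$ be compact. If the fractional parts of $k_jx$, $x\in E$, avoid a fixed open subinterval of $[0,1]$ for some increasing sequence of positive integers $k_j$, then $E$ is a set of uniqueness \cite[p.~50]{Salem}. For $x\in K$, the number $P_{n-1}x$ lies modulo one in $[0,(1+\max\D_n)/M_n]$. Hence we have the following criterion, also used in \cite{LX}.

\begin{lem}\label{Hset}
If $1+\max\D_n\le\frac23M_n$ for infinitely many $n$, then $K$ is a set of uniqueness.
\end{lem}

For a nonzero rational $u/v$ in lowest terms, put $\hgt(u/v)=\log|uv|$. We use the theorem of Baker on linear forms in logarithms in the following form.

\begin{thm}[\cite{Matveev}]\label{baker}
Let $\alpha_1,\dots,\alpha_t$ be nonzero rationals, and let $e_1,\dots,e_t$ be integers of modulus at most $B$, where $B\ge3$. If $\alpha_1^{e_1}\cdots\alpha_t^{e_t}\ne1$, then
$$\log|\alpha_1^{e_1}\cdots\alpha_t^{e_t}-1|\ge-C_t\log B\prod_{i=1}^t(1+\hgt\alpha_i),$$
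where $C_t$ depends only on $t$.
\end{thm}

We also use Wall's theorem that adding a rational number preserves $b$-normality (see \cite[Chapter 4]{Bugeaud}), and the lacunary inequality \cite[Chapter V, \S8]{Zygmund}
\begin{equation}\label{lacunary}
\int_0^1\Bigl|\sum_{0\le j<\ell}e(b^jy)\Bigr|^{20}dy\ll\ell^{10}.
\end{equation}

\subsection{Fourier transforms}
We have $|\cos\pi t|\le1-4\|t\|^2$. So if a digit distribution contains a mixture of translates of $\frac12(\delta_0+\delta_1)$ of total mass $\beta$, its Fourier transform has modulus at most $e^{-4\beta\|t\|^2}$. It follows that $\mu$ is dominated when each $\D_n$ consists of two or more consecutive integers, since then we may take $\beta=2/3$. The same holds for the digits $\{0,1\}$ with weights bounded away from $0$ and $1$. If $\eta$ is dominated, so is $\eta*\nu$ for every probability measure $\nu$.

If $M_n\le M$ and $\#\D_n\ge2$, then two digits differ by a divisor $g$ of $M!$. As $\|M!\,t\|\le M!\,\|gt\|$, the same argument gives
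\begin{equation}\label{maskbound}
|\mathsf M_n(t)|\le\exp(-\kappa\|M!\,t\|^2),\qquad\kappa=\kappa(M)>0.
\end{equation}
Note also that $F(q\xi)\le q^2F(\xi)$ for integers $q$.

\subsection{Digit representation}
For $\xi\in\Z$, let $r_m=r_m(\xi)$ be the residue of $\xi$ modulo $P_m$ that lies in $(-P_m/2,P_m/2]$. Thus $r_0=0$, and $r_m=\xi$ for large $m$. We call $m\ge1$ a \textbf{jump} of $\xi$ if $r_m\ne r_{m-1}$. The jumps mark the nonzero digits in a balanced mixed radix expansion of $\xi$. Let $w_n(\xi)$ be the number of jumps $m\le n$.

\begin{lem}\label{jumps}
\begin{enumerate}
\item If $m$ is a jump, then $|r_m|\ge P_{m-1}/2$, that is, $\|\xi/P_m\|\ge1/(2M_m)$.
\item For $i<j$, the difference $r_j-r_i$ is a multiple of $P_i$ of modulus at most $P_j$. It vanishes if and only if there is no jump in $(i,j]$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|r_m|<P_{m-1}/2$, then $r_m=r_{m-1}$. If $r_j=r_i$, then for each $i\le l\le j$ this number is congruent to $\xi$ modulo $P_l$ and lies in $(-P_l/2,P_l/2]$, so it equals $r_l$. The rest is immediate.
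\end{proof}

\subsection{The height metric}
Let $s$ be the number of primes dividing $b$, and let $Q_m$ be the largest divisor of $P_m$ coprime to $b$. We give the set $\mathcal X=\{b^k/P_m:k,m\ge0\}$ the metric $\hgt(\rho/\rho')$. Since $Q_m\mid Q_{m'}$ for $m\le m'$, the map
$$\rho=b^k/P_m\longmapsto\bigl((v_p(\rho)\log p)_{p\mid b},\ \log Q_m\bigr)$$
embeds $\mathcal X$ isometrically in $\R^{s+1}$ with the $\ell^1$ norm. Here $v_p$ is the $p$-adic valuation. Distinct points are at distance at least $\log2$. This proves the next lemma.

\begin{lem}\label{cover}
There is $C_0=C_0(s)$ such that, for $T\ge1$ and $\lambda>0$, a subset of $\mathcal X$ of diameter at most $T\lambda$ is a union of at most $(C_0T)^{s+1}$ sets of diameter at most $\lambda$. A subset of diameter at most $T$ has at most $(C_0T)^{s+1}$ points.
\end{lem}

\section{Proof of Theorem \ref{precise} (I): Distribution of digits}\label{digits}

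This section proves the following estimate. It is uniform in $h$ and in the radices.

\begin{pro}\label{sparse}
There is $C=C(b)$ with the following property. Let $2\le R\le n$, let $h\in\Z$, and let $\mathcal I$ be a set of $n$ consecutive nonnegative integers. Put $a=\max\{1,\log M_1,\dots,\log M_{2n}\}$. Then
$$\#\{k\in\mathcal I:\ P_n\nmid hb^k,\ w_{2n}(hb^k)\le R\}\le a^C\exp\bigl(C\sqrt{\log n\log R}\,\bigr)\,\mathcal R_b(2n).$$
\end{pro}

We first show that a small set has a point which is isolated at most scales.

\begin{lem}\label{select}
Let $T\ge3$, $J\ge0$ and $\lambda_i=aT^i$. Let $S\subset\R$ have at most $R$ points, and let $t\in S$. There is $t^*\in S$ with $|t^*-t|\le3\lambda_J$ such that, for all but at most $\log_2R$ of the indices $0\le i<J$, no point of $S$ has distance from $t^*$ in $(11\lambda_i,\lambda_{i+1}]$.
\end{lem}

\begin{proof}
We choose points $c_J=t,c_{J-1},\dots,c_0$ of $S$. Let $W_i$ be the number of points of $S$ within distance $4\lambda_i$ of $c_i$. Call $i$ branching if some $t'\in S$ satisfies $8\lambda_i<|t'-c_{i+1}|\le2\lambda_{i+1}$. In that case the closed intervals of radius $4\lambda_i$ about $c_{i+1}$ and $t'$ are disjoint and lie within $4\lambda_{i+1}$ of $c_{i+1}$. We can thus choose $c_i\in\{c_{i+1},t'\}$ with $W_i\le W_{i+1}/2$. Otherwise we put $c_i=c_{i+1}$, so that $W_i\le W_{i+1}$. As $W_0\ge1$, at most $\log_2R$ indices are branching.

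Let $t^*=c_0$. Then $|t^*-c_i|\le2(\lambda_1+\dots+\lambda_i)\le3\lambda_i$ for all $i$. Suppose that $i$ is not branching, so $c_i=c_{i+1}$. A point with distance from $t^*$ in $(11\lambda_i,\lambda_{i+1}]$ would have distance from $c_{i+1}$ in $(8\lambda_i,2\lambda_{i+1}]$, which is impossible.
\end{proof}

Fix $h$ and $n$, and put $t_m=\log P_m$. A pair $(k,m)$ is \textbf{$(\lambda,\Lambda)$-isolated} if $m$ is a jump of $hb^k$, $t_m+\Lambda<t_{2n}$, and $hb^k$ has no jump $m'$ with $\lambda<|t_{m'}-t_m|\le\Lambda$.

\begin{lem}\label{rigid}
Let $\lambda\ge a$ and $\Lambda\ge13(s+1)\lambda$, and put $L=(\Lambda-\lambda)/(s+1)$. Let $Y\subset\mathcal X$ have diameter at most $L/4$, and suppose that each point of $Y$ equals $b^k/P_m$ for some $(\lambda,\Lambda)$-isolated pair $(k,m)$. Then $Y$ is a union of $s+1$ sets of diameter at most $10\lambda$.
\end{lem}

\begin{proof}
Note that $L\ge12\lambda\ge12$ and $\Lambda\ge2L$. Take an isolated pair $(k,m)$ and let $\xi=hb^k$. Let $i\ge1$ be the least index with $t_i\ge t_m-\lambda$. Let $j$ and $l$ be the largest indices with $t_j\le t_m+\lambda$ and $t_l\le t_m+\Lambda$. Since $l<2n$ and $\lambda\ge a$, we have $t_{i-1}\ge t_m-2\lambda$ and $t_l\ge t_m+\Lambda-\lambda$. Isolation gives $r_j=r_l$. Therefore
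\begin{equation}\label{split}
\frac{hb^k}{P_m}=Z+u+\vartheta,\qquad Z=\frac{\xi-r_l}{P_m},\quad u=\frac{r_j-r_{i-1}}{P_m},\quad\vartheta=\frac{r_{i-1}}{P_m}.
\end{equation}
The three terms have the following properties.
\begin{itemize}
\item $Z$ is an integer multiple of $G=P_l/P_m$, and $G\ge e^{(s+1)L}$.
\item By Lemma~\ref{jumps}, $0<|u|\le e^\lambda$ and $Du\in\Z$, where $D=P_m/P_{i-1}\le e^{2\lambda}$. In particular $\hgt u\le5\lambda$.
\item $|\vartheta|\le e^{-\Lambda}$. Indeed, $r_{i-1}$ is either $0$ or equal to $r_{i'}$ for the last jump $i'<i$, and $t_{i'}<t_m-\Lambda$ by isolation.
\end{itemize}
The integer $G$ is the product of $Q_l/Q_m$ and of one power of each prime dividing $b$. One of these $s+1$ factors is at least $e^L$. Choose one and call it the type of the pair.

Take two pairs of the same type that give points of $Y$. Mark the data of the second with primes, and assume $m\le m'$. Write the ratio of $b^{k'}/P_{m'}$ to $b^k/P_m$ as $y/z$ in lowest terms, so that $yz\le e^{L/4}$. We claim that
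\begin{equation}\label{gcd}
\gcd(G,G')\ge e^{3L/4}.
\end{equation}
This is clear if the type is a prime dividing $b$. For the remaining type, $Q_{m'}/Q_m$ divides $yz$. Hence $Q_l/Q_{m'}$ and $Q_{l'}/Q_{m'}$ are both at least $e^{3L/4}$. They are then integers, one divides the other, and the smaller divides both $G$ and $G'$. This proves \eqref{gcd}.

By \eqref{split}, $y(Z+u+\vartheta)=z(Z'+u'+\vartheta')$. Thus
$$DD'(yZ-zZ')+DD'(yu-zu')=DD'(z\vartheta'-y\vartheta).$$
The left side is an integer, and the right side has modulus at most $2e^{4\lambda+L/4-\Lambda}<1$. So both vanish. The integer $DD'(yu-zu')$ is then divisible by $\gcd(G,G')$, while its modulus is at most $2e^{5\lambda+L/4}<e^{3L/4}$. Hence $y/z=u'/u$, and $\hgt(y/z)\le10\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Constants depend only on $b$. We may assume $a\le n/10$, as the bound is trivial otherwise. Put
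$$T=143(s+1)\exp\sqrt{\log n/\log R},\qquad\lambda_i=aT^i,$$
and let $J$ be the largest integer with $\lambda_J\le n/10$.

Let $k$ be one of the exponents to be counted. Since $P_n\nmid hb^k$, there is a jump $m_0\le n$. Apply Lemma~\ref{select} to $t=t_{m_0}$ and to the set of all $t_m$ with $m\le2n$ a jump. We obtain a jump $m$ with
$$t_m+\lambda_J\le t_n+4\lambda_J<t_n+n\log2\le t_{2n},$$
and a set $V\subset\{0,\dots,J-1\}$ with $\#V\le\log_2R$, such that $(k,m)$ is $(11\lambda_i,\lambda_{i+1})$-isolated for all $0\le i<J$ outside $V$.

Fix $V$, and let $Y_V$ be the set of points $b^k/P_m$ obtained with this $V$. Its diameter is at most $n\log b+2na\ll aT\lambda_J$. By Lemma~\ref{cover} it is a union of $O((aT)^{s+1})$ sets of diameter at most $\lambda_J$. We refine this partition one scale at a time. Consider a subset of $Y_V$ of diameter at most $\lambda_{i+1}$.

If $i\in V$, we cut it into $(C_0T)^{s+1}$ or fewer sets of diameter at most $\lambda_i$. If $i\notin V$, we use Lemma~\ref{rigid} with $\lambda=11\lambda_i$ and $\Lambda=\lambda_{i+1}$, for which $L\ge\lambda_{i+1}/(2s+2)$. We first cut the set into $O(1)$ sets of diameter at most $L/4$. Each of these is a union of $s+1$ sets of diameter at most $110\lambda_i$, and so of $O(1)$ sets of diameter at most $\lambda_i$. Thus a scale outside $V$ costs a factor $C_1$ that does not depend on $T$.

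The final sets have diameter at most $a$, so each has $O(a^{s+1})$ points. There are at most $2^J$ choices of $V$. Therefore
$$\#\bigcup_VY_V\ll a^{2s+2}\,(2C_1)^J\,(C_0T)^{(s+1)(1+\log_2R)}.$$
Both $J\le\log n/\log T$ and $\log R\log(C_0T)$ are $O(\sqrt{\log n\log R})$. Finally, a given value of $b^k/P_m$ with $1\le m\le2n$ arises from at most $\mathcal R_b(2n)$ exponents $k$.
\end{proof}

\section{Proof of Theorem \ref{precise} (II): Completion of the proof}\label{completion}

Under the hypotheses of part (1), $Q_m$ is constant on at most $O(n^{1-\delta})$ consecutive indices $m\le n$. The condition $P_m\in\tau b^\Z$ determines $Q_m$. Hence
\begin{equation}\label{Qgrowth}
\mathcal R_b(n)=O(n^{1-\delta}),\qquad\log Q_n\gg n^\delta\quad\text{for large }n.
\end{equation}
Fix $c\in(0,1)$ with $C\sqrt c\le\delta/4$, where $C$ is the constant of Proposition~\ref{sparse}. In both parts of the theorem we have $a=O(\log n)$. So for all large $n$, uniformly in $h$ and $\mathcal I$,
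\begin{equation}\label{few}
\#\{k\in\mathcal I:\ P_n\nmid hb^k,\ w_{2n}(hb^k)\le n^c\}\le n^{1-\delta/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{precise}(2)]
Take $\gamma=c/4$ and fix $h\ne0$. Let $n$ be a fixed multiple of $N$ with $2^n>|h|b^{2N}$. For $1\le g<N$, apply \eqref{few} to the multiplier $h(b^g-1)$. By Lemma~\ref{jumps}(1), all but $O(N^{1-\delta/2})$ of the exponents $l<N$ satisfy
$$F\bigl(h(b^{g}-1)b^l\bigr)\gg n^{c-2\gamma}=n^{c/2}.$$
The inner sum in \eqref{del} is therefore $O(N^{2-\delta/2})$.
\end{proof}

From now on we assume the hypotheses of part (1). Put $H=\exp((\log N)^{1/4})$ and
$$\mathcal B_N=\{0\le k<N:\ F(hb^k)\le H\text{ for some integer }1\le h\le H\}.$$

\begin{pro}\label{porous}
$\#\mathcal B_N=o(N)$.
\end{pro}

\begin{proof}
We may assume $A\ge0$. Fix an integer $v\ge5A/c+3$, and let $N$ be large. A \emph{scale} is a power $\ell$ of $v$ in $[(\log N)^{1/3},(\log N)^{2/3}]$. The number $J$ of scales tends to infinity and is $O(\log\log N)$. For a scale $\ell$ put $n=\lceil b^{5\ell/c}\rceil$. Then $n\le N$ and $\log H=o(\ell)$. Also $M_m<b^{(v-1)\ell}$ for $m\le2n$, and $Q_n>H^v$ by \eqref{Qgrowth}.

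Cut the nonnegative integers into consecutive blocks of length $v\ell$, and each block into $v$ sub-blocks of length $\ell$. A block is \emph{full} if all its sub-blocks meet $\mathcal B_N$. We show that full blocks are rare.

Take a full block. In each sub-block choose a point of $\mathcal B_N$ together with its multiplier, and let $h\le H^v$ be the product of these multipliers. Let $k<N$ be the first point of the second sub-block. For $0\le i<(v-1)\ell$, the integer $k+i$ exceeds one of the chosen points by less than $2\ell$. Hence
\begin{equation}\label{smallF}
F(hb^{k+i})\le H^{2v+1}b^{4\ell}\qquad(0\le i<(v-1)\ell).
\end{equation}
Let $m\le2n$ be a jump of $hb^k$, so that $\|hb^k/P_m\|\ge1/(2M_m)$. Since $\|bt\|=b\|t\|$ whenever $\|t\|<1/(2b)$, there is $i\ge0$ with $b^i\le M_m$ and $\|hb^{k+i}/P_m\|\ge1/(2b)$. Summing \eqref{smallF} over $i$ gives
$$w_{2n}(hb^k)\le4b^2v\ell H^{2v+1}b^{4\ell}\le n^c.$$
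Moreover $P_n\nmid hb^k$, because $Q_n>h$. Apply \eqref{few} to each $h\le H^v$ and to at most $2N/n$ intervals $\mathcal I$ covering $[0,N)$. There are at most $2NH^vn^{-\delta/2}$ full blocks, and they cover at most $N/\log N$ integers. Over all scales, the full blocks cover $o(N)$ integers.

Let $\mathcal B'$ consist of the points of $\mathcal B_N$ that lie in no full block at any scale. The blocks of the largest scale that meet $\mathcal B'$ cover at most $2N$ integers. In any block that meets $\mathcal B'$, at most $v-1$ sub-blocks meet $\mathcal B'$. These sub-blocks are the blocks of the next smaller scale. Thus $\#\mathcal B'\le2N(1-1/v)^J=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}(1)]
Fix an integer $h\ne0$. For large $N$ put $\ell=\lfloor(\log N)^{1/5}\rfloor$ and
$$S(y)=\frac1\ell\sum_{0\le j<\ell}e(hb^jy).$$
The trigonometric polynomial $|S|^{20}$ has degree at most $10|h|b^\ell\le H$. Its coefficients are nonnegative and sum to $1$, and its constant term is $O(\ell^{-10})$ by \eqref{lacunary}. If $k<N$ and $k\notin\mathcal B_N$, then $|\widehat\eta(qb^k)|\le e^{-\kappa H}$ for all integers $0<|q|\le H$. Hence the function
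$$V_N(x)=\frac1N\sum_{k<N,\ k\notin\mathcal B_N}|S(b^kx)|^{20}$$
satisfies $\int V_N\,d\eta\ll\ell^{-10}+e^{-\kappa H}\ll(\log N)^{-2}$. This is summable over powers of two, so $V_{2^j}(x)\to0$ for $\eta$-almost every $x$. For $N/2<N'\le N$, H\"older's inequality gives
$$\Bigl|\sum_{k<N'}e(hb^kx)\Bigr|\le2\ell+\sum_{k<N}|S(b^kx)|\le2\ell+\#\mathcal B_N+NV_N(x)^{1/20}.$$
Taking $N=2^j$, the right side is $o(N')$ almost everywhere by Proposition~\ref{porous}. Weyl's criterion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Fix $b$. In the first case only finitely many terms $M_n$ divide a power of $b$. In the second case $O((\log n)^s)$ of $M_1,\dots,M_n$ do. Theorem~\ref{precise}(1) thus applies to $\mu*\nu$, and in particular to $\mu$. It follows that $K\cap\A$ is dense in $K$. In both cases $M_n\to\infty$, so $K$ has Hausdorff dimension zero, and it is a set of uniqueness by Lemma~\ref{Hset}.
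\end{proof}

\section{Proof of Theorem \ref{bounded}: Bounded radices}\label{sec-bounded}

In this section $M_n\le M$, and constants may depend on $b$, $h$ and $M$. Define $n(k)$ by $P_{n(k)}\le b^k<P_{n(k)+1}$. Then $n(k)=O(k)$, and each value is taken a bounded number of times.

\subsection{The leading digits}
The next lemma adapts the argument of Stewart \cite{Stewart} to a mixed radix.

\begin{lem}\label{stewart}
Fix an integer $h\ge1$. If $B=\hgt(b^k/P_{n(k)})$ is large enough, then $hb^k$ has $\gg\log B/\log\log B$ jumps $m>n(k)-\sqrt k$.
\end{lem}

\begin{proof}
Write $\xi=hb^k$ and $n=n(k)$, and note that $B\ll k$. Let $m_1>\dots>m_p$ be all the jumps of $\xi$, and put $g_j=m_1-m_j+1$. We have $r_{m_1}=\xi$, so $P_{m_1-1}\le2\xi\le P_{m_1}$ and $n<m_1\le n+O(1)$. By Lemma~\ref{jumps},
$$\xi-r_{m_j-1}=u_jP_{m_j-1},\qquad u_j\in\Z,\quad0<|u_j|\le M^{g_j}.$$
The rational $\alpha_j=u_jP_{m_j-1}/(hP_n)$ satisfies $\hgt\alpha_j\ll g_j$ and
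\begin{equation}\label{linform}
\alpha_j\,\frac{P_n}{b^k}-1=-\frac{r_{m_j-1}}{\xi}.
\end{equation}
For $j<p$ we have $r_{m_j-1}=r_{m_{j+1}}$, so the right side is nonzero and has modulus at most $2^{2-g_{j+1}}$. The number $P_n/b^k$ is a product of primes up to $\max\{b,M\}$ with exponents $O(B)$. Theorem~\ref{baker} gives $g_{j+1}\le C_2g_j\log B$. Hence $g_j\le(C_2\log B)^{j-1}$ for all $j\le p$. For $j=p$ the right side of \eqref{linform} vanishes, so $B=\hgt\alpha_p\ll g_p$.

Let $W$ be the number of jumps greater than $n-\sqrt k$. If $W<p$, then $g_{W+1}\ge\sqrt k\gg\sqrt B$. If $W=p$, then $g_W\gg B$. In both cases $\sqrt B\ll(C_2\log B)^W$.
\end{proof}

\subsection{Sufficiency}
Assume that every $\mathcal E_\tau$ has density zero. Fix $h\ge1$, and put
$$m(k)=\max\{0,\lfloor n(k)-\sqrt k\rfloor\},\qquad\Pi(k)=\prod_{m>m(k)}|\mathsf M_m(hb^k/P_m)|.$$
We claim that
\begin{equation}\label{meanzero}
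\frac1N\sum_{k<N}\Pi(k)\to0 .
\end{equation}
Let $\varepsilon>0$. By \eqref{maskbound}, Lemma~\ref{jumps}(1), and Lemma~\ref{stewart} applied to $M!\,h$, we have $\Pi(k)\le\varepsilon$ unless $b^k/P_{n(k)}$ lies in a certain finite set. Fix an integer $I$ with $2^I\ge\max\{1/\varepsilon,2hM\}$. For the remaining large $k$ and for $|i|\le I$, the numbers $P_{n(k)+i}/b^k$ also lie in a finite set. So, outside a set of $k$ of density zero, $\#\D_m=M_m$ for all $n-I<m\le n+I$, where $n=n(k)$. These factors of $\Pi(k)$ telescope. As $\xi=hb^k$ lies between $P_n$ and $P_{n+I}/2$, we obtain for large such $k$
$$\Pi(k)\le\frac{P_{n-I}}{P_{n+I}}\cdot\frac{|\sin(\pi\xi/P_{n-I})|}{|\sin(\pi\xi/P_{n+I})|}\le\frac{P_{n-I}}{2\xi}\le\varepsilon.$$
This proves \eqref{meanzero}.

We now compare the orbit with its conditional expectations, in the spirit of \cite{HS}. Let
$$Z_k=\mathbb E\bigl(e(hb^kX)\mid d_1,\dots,d_{m(k)}\bigr),\qquad Y_k=e(hb^kX)-Z_k.$$
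By independence, $|Z_k|=\Pi(k)$. If $l\le k-C_3\sqrt k$ with $C_3$ large, then
$$b^l/P_{m(k)}\le b^{l-k}M^{\sqrt k+2}\le2^{-\sqrt k}.$$
Thus $m(l)\le m(k)$, and $Y_l$ is within $O(2^{-\sqrt k})$ of a function of $d_1,\dots,d_{m(k)}$. It follows that $\mathbb E(Y_k\overline{Y_l})=O(2^{-\sqrt k})$, and so
$$\mathbb E\Bigl|\frac1N\sum_{k<N}Y_k\Bigr|^2\ll N^{-1/2}.$$
The averages tend to zero almost surely along $N=j^4$, and then along all $N$ because $|Y_k|\le2$. Together with \eqref{meanzero} and Weyl's criterion, this shows that $X$ is almost surely $b$-normal.

\subsection{Necessity}
Suppose that $\mathcal E=\mathcal E_{u/v}$ has upper density $\beta>0$, where $u,v$ are positive integers, and that $X$ is almost surely $b$-normal. For large $n\in\mathcal E$ we have $vP_n=ub^{k_n}$, with distinct exponents $0\le k_n\le C_4n$. The sequence $(ub^kX)$ is almost surely equidistributed. By Fatou's lemma, for every $\rho>0$,
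\begin{equation}\label{fatou}
\limsup_{N\to\infty}\frac1N\sum_{n\in\mathcal E,\ n\le N}\mathbb P(\|vP_nX\|\le\rho)\le2C_4\rho.
\end{equation}
Let $T\ge1$ be an integer, and put $I=\lceil2T/\beta\rceil$ and $\rho=M^{-I}$. Cut the positive integers into blocks of length $I$, and discard the last $T$ elements of $\mathcal E$ in each block, or all of them if there are fewer. The remaining set has upper density at least $\beta/2$. For each of its elements $n$, at least $T$ elements of $\mathcal E$ lie in $[n,n+I)$.

For such an $n$, let $i$ be the least integer with $vP_n/P_{n+i}\le\rho$. Then $i\ge I$. The event $d_{n+1}=\dots=d_{n+i}=0$ implies $\|vP_nX\|\le\rho$, and its probability is
$$\frac{P_n}{P_{n+i}}\prod_{j=1}^i\frac{M_{n+j}}{\#\D_{n+j}}\ge\frac{\rho}{vM}\Bigl(1+\frac1M\Bigr)^T.$$
For large $T$ this contradicts \eqref{fatou}. Finally, changing finitely many digits adds a rational number to $X$. By Wall's theorem $b$-normality is a tail event, so it has probability $0$ or $1$. Theorem~\ref{bounded} is proved.\qed

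\subsection{Proof of Corollary \ref{powers}}
Take $M_n=q$. Multiplicative independence gives $\mathcal R_b(n)=1$ and $\hgt(b^k/q^{n(k)})\gg k$.

(1) If $m$ is a jump of a positive integer $\xi$, the fractional part of $\xi/q^m$ is at least $q^{-2}$. So the ordinary digit of $q^{m-1}$ or of $q^{m-2}$ is nonzero. An integer with at most $R$ nonzero digits thus has at most $2R$ jumps. Apply Proposition~\ref{sparse} with $n\ge2N$ a fixed multiple of $N$ such that $q^n>b^N$.

(2) We may assume $h>0$. Let $N\le k<2N$ with $N$ large. By \eqref{maskbound} and Lemma~\ref{stewart}, every term is at most $\exp(-c'\log N/\log\log N)$ for some $c'>0$. Apply Proposition~\ref{sparse} to $q!\,h$, with $R=(\log N)^2$ and $n$ a large multiple of $N$. All but $\exp(O(\sqrt{\log N\log\log N}))$ terms are at most $\exp(-c''(\log N)^2)$ for some $c''>0$. The sum over $[N,2N)$ is therefore $O(\exp(-c'\log N/(2\log\log N)))$, which is summable over powers of two.\qed

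\section{Proof of Theorem \ref{gauge} and other dimensional results}\label{sec-gauge}

\subsection{Proof of Theorem \ref{gauge}}
As in \cite{LX}, we halve the digit set along a sparse sequence of levels. We keep all digits at the other levels and estimate the Fourier transform directly.

Replacing $\varphi$ near $0$ by $\min\{\varphi(r),r\log(1/r)\}$, we may assume that sets of positive $\Hphi$-measure have dimension one. Choose increasing integers $n_j\ge2^j$ such that, with $T_j=P_{n_j-1}$,
$$\varphi(r)\ge j2^jr\qquad\text{for }0<r\le1/T_j.$$
Let $\D_n=\{0,\dots,\lceil M_n/2\rceil-1\}$ if $n$ is one of the $n_j$, and $\D_n=\{0,\dots,M_n-1\}$ otherwise. At the levels $n_j$ the proportion of digits kept lies in $[\frac12,\frac23]$. By Lemma~\ref{Hset}, $K$ is a set of uniqueness.

Let $\sigma_j$ be the law of $\sum_{m<n_{j+1}}d_m/P_m$. It is supported on $T_{j+1}^{-1}\Z$, and its atoms have mass at most $2^j/T_{j+1}$. The measure $\mu$ is the convolution of $\sigma_j$ with a probability measure on $[0,1/T_{j+1}]$. So an interval $I$ with $1/T_{j+1}<|I|\le1/T_j$ satisfies
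$$\mu(I)\le(|I|T_{j+1}+2)\frac{2^j}{T_{j+1}}\le3\cdot2^j|I|\le\frac3j\varphi(|I|).$$
By the mass distribution principle,
\begin{equation}\label{infinite}
\Hphi(E)=\infty\qquad\text{for every Borel set $E$ with }\mu(E)>0.
\end{equation}

Let $\mu_j$ be the convolution of $\sigma_j$ with the uniform distribution on $[0,1/T_{j+1}]$. It has a constant density, at most $2^j$, on a union of at most $T_j$ intervals. Hence $|\widehat{\mu_j}(\xi)|\le2^jT_j/(\pi|\xi|)$. For $|\xi|\le T_{j+1}/2$ the Fourier transform of that uniform distribution has modulus at least $2/\pi$. It follows that
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\le|\widehat{\sigma_j}(\xi)|\le\min\{1,2^jT_j/|\xi|\}\qquad(T_j/2<|\xi|\le T_{j+1}/2).
\end{equation}
Fix $b$, $h\ne0$ and $l<N$. The frequencies $|h|(b^k-b^l)$, $l<k<N$, at least double as $k$ increases by one. Those in the range of \eqref{decay} contribute $O(j)$ to the inner sum of \eqref{del}, and those up to $T_1/2$ contribute $O(1)$. Since $T_j\ge2^{2^j-1}$, only the ranges with $j=O(\log N)$ occur. The inner sum is therefore $O(N(\log N)^2)$ for $N\ge2$, and \eqref{del} holds.

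Thus $\mu(\A)=1$. If an open set $U$ meets $K$, then $\mu(K\cap\A\cap U)=\mu(U)>0$, and \eqref{infinite} completes the proof.\qed

\subsection{Proof of Corollary \ref{inside}}
For (1), take a compact subset of $K\cap\A$ of positive $\mu$-measure and use \eqref{infinite}.

For (2), a theorem of Ivashev-Musatov \cite{IM} provides a compact set $E$ with $\Hphi(E)=0$ that carries a Rajchman measure $\nu$. A measure absolutely continuous with respect to $\nu$ also has Fourier transform vanishing at infinity. After restricting and translating, we may thus assume $E\subset[0,\frac12]$. By Borel's theorem and Fubini's theorem, there is $t\in[0,\frac12]$ with $\nu(\A-t)=1$. Choose a compact set $E'\subset E\cap(\A-t)$ with $\nu(E')>0$. Then $E'+t$ is contained in $\A$, is $\Hphi$-null, and carries a Rajchman measure.\qed

\section{Discussions and open problems}\label{discussion}

Some growth condition is needed in Theorem~\ref{poly}. If $P_n=2^{2^{n+2}}-1$, the radices are pairwise coprime. With $\D_n=\{0,1\}$, every point of $K$ has at most $N/4+O(\log N)$ ones among its first $N$ binary digits.

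It is suggested in \cite{LX} that the number of primes occurring in the radices might govern normality. The next example shows that infinitely many primes do not suffice for the digits $\{0,1\}$. It also shows that Theorem~\ref{bounded} does not extend to polynomial growth.

\begin{pro}\label{counter}
There are radices $4\le M_n=O(n^8)$ with the following properties. Infinitely many primes divide some $M_n$, and each set $\{n:P_n\in\tau2^\Z\}$ is finite. Yet for $\D_n=\{0,1\}$, $\mu$-almost no point is $2$-normal.
\end{pro}

\begin{proof}
We work in stages $j\ge1$, using a rapidly increasing sequence of powers of two $\ell=\ell_j$. Put $a=4\ell$, $q_j=2^a-1$, $q_0=1$ and $c_0=0$. During stage $j$ we take
$$P_n=q_j2^{c_n},\qquad 2\le c_n-c_{n-1}\le a+1,$$
so $c_n$ may be prescribed modulo $a$. For $j\ge2$, stage $j$ begins at $n=2^{\ell_j}$, so that $M_n\le2^{2a+1}\le2n^8$. The integer $q_j/q_{j-1}>1$ is coprime to $q_{j-1}$. This gives the first two properties.

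Call a step $n$ \emph{active} if $c_n\equiv\ell$, and \emph{idle} if $c_n\equiv0\pmod a$. Stage $j$ contains one trial for each $y\in q_{j-1}^{-1}\Z/\Z$. A trial starts with between $1$ and $2^{\ell+1}$ active steps, chosen so that the number $L$ of active steps so far in this stage satisfies $\|y+2^{-\ell-1}L\|\le2^{-\ell}$. Let $N$ be twice the value of $c_n$ at that moment. The trial ends with idle steps until $c_n\ge N$. If $\ell_j$ is large in terms of $q_{j-1}$, all trials end while $c_n\le2^{2\ell}$. We then choose $\ell_{j+1}$ and fill the stage with idle steps.

Let $j\ge2$, and let $k\in[N/2,N]$ be a multiple of $a$, where $N$ belongs to one of these trials. We compute $2^kX$ modulo one. The earlier stages contribute an element $z\in q_{j-1}^{-1}\Z/\Z$, which does not depend on $k$ or on the trial. An active step with $c_n\le k$ contributes $d_n2^{-\ell}(1+1/q_j)$, and an idle one contributes $d_n/q_j$. The steps with $c_n>k$ contribute at most $1/q_j$ in total. Hence
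$$2^kX\equiv z+2^{-\ell}\Sigma+O(2^{-2\ell})\pmod1,$$
where $\Sigma$ is the sum of the $L$ active digits so far.

Consider the trial with $y=z$. The digits of stage $j$ are independent of $z$. By Chebyshev's inequality, $|\Sigma-L/2|\le2^{2\ell/3}$ except with probability at most $2q_{j-1}2^{-\ell/3}$, which we may assume is below $j^{-2}$. Almost surely, then, for all large $j$ we have $\|2^kX\|\le2^{-\ell/4}$ for every multiple $k$ of $a$ in $[N/2,N]$. So $\|2^{k+i}X\|\le2^{-\ell/8}$ for $0\le i\le\ell/8$. This accounts for at least $N/100$ exponents up to $N$. As $\ell_j\to\infty$, the sequence $(2^kX)$ is not equidistributed.
\end{proof}

Our results do not classify normality for all unbounded radices. Also, Theorem~\ref{precise} gives the $\DEL$ criterion only for a small exponent of growth, whereas \cite{LX} verifies it for some block sequences that grow faster. We do not know the answers to the following questions.

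\smallskip\noindent\textbf{(Qu 4)} Does \eqref{del} hold in every base under the hypotheses of Theorem~\ref{poly}?

\smallskip\noindent\textbf{(Qu 5)} How fast may the radices grow in Theorem~\ref{poly}?

\end{document}
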